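\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[all]{xy}
\usepackage{hyperref}

\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\rG}{{\mathrm{G}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\cY}{{\mathcal{Y}}}
\newcommand{\tX}{{\tilde{X}}}
\newcommand{\tcW}{{\widetilde{\cW}}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
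\newtheorem{remark}[theorem]{Remark}

\title[Deforming the horospherical variety of type $\rG_2$]{Deforming the horospherical variety of type $\rG_2$ with the cross product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Kuznetsov's two blowup descriptions of the degeneration of~$\OGr(2,7)$
to the horospherical variety of type~$\rG_2$.
It rests on one computation with the invariant $3$-form
and on the fact that the graph of a rational map is the blowup of its base scheme.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simple group~$\bG$ of type~$\rG_2$ over an algebraically closed field of characteristic zero,
with fundamental representations~$V_1$ of dimension~$7$ and~$V_2$ of dimension~$14$.
The space~$V_1$ carries an invariant nondegenerate symmetric form~$q$, and~$\wedge^2V_1 \cong V_1 \oplus V_2$.
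Three homogeneous varieties will appear:
\begin{itemize}
\item
the quadric~$X_1 \subset \P(V_1)$ of isotropic lines~$\ell \subset V_1$, which is a single $\bG$-orbit;
\item
the {\sf adjoint variety}~$X_2$, the unique closed $\bG$-orbit in~$\P(V_2)$, of dimension~$5$;
\item
the {\sf orthogonal Grassmannian}~$Y = \OGr(2,V_1) \subset \P(\wedge^2V_1)$
of isotropic $2$-dimensional subspaces~$U \subset V_1$, of dimension~$7$.
\end{itemize}
One has~$X_2 \subset Y$ (this is reproved in Proposition~\ref{prop:planes}), and the flag variety of~$\bG$ is
\begin{equation*}
\tX = \{(\ell,U) \in X_1 \times X_2 \mid \ell \subset U\},
\end{equation*}
with projections~$p_i \colon \tX \to X_i$.
The {\sf horospherical variety of type~$\rG_2$} (see~\cite{Pas} and~\cite[\S1]{K23})
is swept out by the lines that join the two projections of a point of~$\tX$:
\begin{equation}
\label{eq:x}
X = \{[v:\omega] \in \P(V_1 \oplus V_2) \mid v \in \ell \text{ and } \omega \in \wedge^2U \text{ for some } (\ell,U) \in \tX\}.
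\end{equation}
It contains~$X_1$ and~$X_2$ as the loci~$\omega = 0$ and~$v = 0$.

Pasquier and Perrin~\cite[Proposition~2.3]{PP} showed, using a family of orbit closures, that~$Y$ degenerates to~$X$.
Recently Frassineti and Manivel~\cite[Proposition~8]{FM} found this degeneration among zero loci of the spinor bundle on~$\OGr(2,9)$;
they identify the special fiber through a classification theorem of Hwang and Li.
These two propositions give the existence of the degeneration.
Its birational geometry was determined by Kuznetsov~\cite[Theorems~1.1 and~1.2]{K23},
and our purpose is to give a simpler proof of his two theorems.

\begin{theorem}[Kuznetsov]
\label{thm:main}
For every smooth pointed curve~$(C,0)$ there exists a smooth projective morphism~$f_\cX \colon \cX \to C$
with central fiber~$\cX_0 \cong X$, related to the constant family~$\cY = Y \times C$ by a commutative diagram
\begin{equation}
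\label{eq:diagram}
\vcenter{\xymatrix@C=1.5em{
\Bl_{X_1}(\cX) \ar@{=}[rr] \ar[d]_{\pi_\cX} && \Bl_{X_2}(\cY) \ar[d]^{\pi_\cY}
\\
\cX \ar[r]^{f_\cX} & C & \cY \ar[l]_{f_\cY}
}}
\end{equation}
Here~$f_\cY$ is the projection, $\pi_\cX$ blows up~$X_1 \subset X = \cX_0$, and~$\pi_\cY$ blows up~$X_2 \subset Y = \cY_0$.
Consequently, $\cX$ and~$\cY$ are isomorphic over~$C \setminus \{0\}$.
\end{theorem}

\begin{theorem}[Kuznetsov]
\label{thm:main-2}
The same family~$\cX$ contains~$X_2 \times C$, and its blowup~$\rho$ along this subvariety
is the projectivization of a rank~$3$ vector bundle~$\tcW$ on~$X_1 \times C$.
The exceptional divisor is~$\tX \times C$, and the following diagram over~$C$ commutes:
\begin{equation}
\label{eq:diagram-2}
\vcenter{\xymatrix{
& \tX \times C \ar[dl]_{p_1} \ar@{^{(}->}[d] \ar[r]^{p_2} & X_2 \times C \ar@{^{(}->}[d]
\\
X_1 \times C & \P_{X_1 \times C}(\tcW) \ar[l] \ar[r]^-{\rho} & \cX
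}}
\end{equation}
\end{theorem}

The proof in~\cite{K23} starts from an earlier theorem that presents~$X_2$ as the zero locus of a section of a spinor bundle on~$Y$,
and uses an isotropic flag variety to show that~$\Bl_{X_2}(Y)$ is a $\P^2$-bundle over~$X_1$.
It then describes the two components of the central fiber of~$\Bl_{X_2}(\cY)$ and contracts one of them by an elementary transformation.
It concludes by using the smoothness of~$X$ and a criterion for a contraction to be a blowup.

We need none of these steps.
We write~$\cX$ in coordinates~$[v:\omega]$ subject to~$\lambda(\omega) = sv$,
where~$\lambda \colon \wedge^2V_1 \to V_1$ is the cross product and~$s$ is the equation of~$0 \in C$.
The blowups~$\pi_\cX$, $\pi_\cY$, and~$\rho$ are then the graphs of the three linear maps
\begin{equation*}
[v:\omega] \mapsto [\omega],
\qquad
[\omega] \mapsto [\lambda(\omega) : s\omega],
\qquad
[v:\omega] \mapsto [v].
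\end{equation*}
The first two are inverse to each other, so they have the same graph; this is~\eqref{eq:diagram}.
Smoothness, including that of~$X$, comes out as a consequence.

It is the argument that is new here, not the objects.
The bundles~$\cW$ and~$\tcW$ below, the realization of~$\cX$ as the image of~$\P(\tcW)$,
and the equality~$X_2 = Y \cap \P(V_2)$ all appear in~\cite{K23}.
The subspaces~$\cK_\ell$ from which we build them are the classical annihilators of null octonions, see~\cite{And,BH}.
We prove everything that we use about these objects.

Throughout, varieties are integral, points are closed, and~$\P(\cE)$ parameterizes lines in the fibers of~$\cE$.

\section{The key computation}

We use the standard model of~$V_1$ (see~\cite[\S22.3]{FH}).
In a suitably scaled weight basis~$e_0, e_{\pm1}, e_{\pm2}, e_{\pm3}$, with dual basis~$x_i$,
we have~$q(e_i,e_j) \ne 0$ exactly when~$i + j = 0$, and~$\bG$ preserves the $3$-form
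\begin{equation*}
\varphi = x_0 \wedge \sum_{i=1}^3 x_i \wedge x_{-i} + x_1 \wedge x_2 \wedge x_3 + x_{-1} \wedge x_{-2} \wedge x_{-3}.
\end{equation*}
The {\sf cross product}~$\lambda \colon \wedge^2V_1 \to V_1$ is defined by~$q(\lambda(a \wedge b),c) = \varphi(a,b,c)$.
It is equivariant and nonzero, so its kernel is~$V_2$.
For~$\ell \in X_1$ put
\begin{equation*}
\cK_\ell \coloneqq \{a \in V_1 \mid \lambda(\ell \wedge a) = 0\},
\qquad
\cW_\ell \coloneqq \wedge^2\cK_\ell,
\qquad
\cC_\ell \coloneqq \ell \wedge \cK_\ell.
\end{equation*}

\begin{lemma}
\label{lem:key}
The space~$\cK_\ell$ is isotropic, has dimension~$3$, and contains~$\ell$.
The spaces~$\cC_\ell$ and~$\cW_\ell$ are the fibers of subbundles of~$\wedge^2V_1 \otimes \cO_{X_1}$ of ranks~$2$ and~$3$,
which form an exact sequence
\begin{equation}
\label{eq:w}
0 \to \cC \to \cW \xrightarrow{\ \lambda\ } \cO_{X_1}(-1) \to 0.
\end{equation}
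\end{lemma}

\begin{proof}
By homogeneity it is enough to consider~$\ell = \langle e_1 \rangle$.
The space~$\cK_\ell$ is the kernel of the $2$-form~$\varphi(e_1,-,-) = x_{-1} \wedge x_0 + x_2 \wedge x_3$,
so it is the isotropic space~$\langle e_1, e_{-2}, e_{-3} \rangle$.
The map~$\lambda$ kills~$\cC_\ell$, and the quotient~$\cW_\ell/\cC_\ell$ is spanned by~$e_{-2} \wedge e_{-3}$.
Since~$\varphi(e_{-2},e_{-3},-) = x_{-1}$, the vector~$\lambda(e_{-2} \wedge e_{-3})$ is a nonzero multiple of~$e_1$.
\end{proof}

Every bivector in a $3$-dimensional space is decomposable, so each~$\P(\cW_\ell)$ is a plane contained in~$Y$.

\begin{proposition}
\label{prop:planes}
\textup{(i)} The planes~$\P(\cW_\ell)$ cover~$Y$.

\textup{(ii)} We have~$Y \cap \P(V_2) = X_2$ as schemes, and~$\P_{X_1}(\cC) = \tX$ inside~$X_1 \times Y$.
\end{proposition}

\begin{proof}
(i) The projection~$\P_{X_1}(\cW) \to Y$ is injective on the nonempty open set where~$\lambda(\omega) \ne 0$,
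because there~$\lambda(\omega)$ spans~$\ell$.
Both sides are projective varieties of dimension~$7$, so the projection is surjective.

(ii) Let~$Z = Y \cap \P(V_2)$ be the subscheme of~$Y$ defined by~$\lambda(\omega) = 0$.
For~$U \in Y$ and a line~$\ell \subset U$, the condition~$U \in Z$ means~$U \subset \cK_\ell$.
So the points of~$\P_{X_1}(\cC)$ are exactly the pairs~$(\ell,U)$ with~$U \in Z$ and~$\ell \subset U$.
This irreducible sixfold therefore maps onto~$Z$ with fibers~$\P^1$, and~$Z$ is irreducible of dimension~$5$.
Being closed and $\bG$-invariant, $Z$ contains the closed orbit~$X_2$.
Hence~$Z = X_2$ as sets, and~$\P_{X_1}(\cC) = \tX$.

It remains to see that~$Z$ is reduced.
Take~$U \in Z$ and a generator~$\omega$ of~$\wedge^2U$,
and let~$T \subset \wedge^2V_1$ be the $8$-dimensional tangent space at~$\omega$ to the affine cone over~$Y$.
For every line~$\ell \subset U$ the linear space~$\cW_\ell$ passes through~$\omega$ and lies in the cone, so it lies in~$T$.
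As~$\lambda(\cW_\ell) = \ell$, we get~$\lambda(T) \supset U$.
Thus the tangent space~$T \cap \Ker\lambda$ to the cone over~$Z$ has dimension at most~$6$, and~$Z$ is smooth.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We recall the textbook description of a blowup as a graph (cf.~\cite[\S IV.2]{EH}).
It requires neither smoothness nor normality.

\begin{lemma}
\label{lem:graph}
Let~$\sigma \colon \cM \to \cE$ be a nonzero map from a line bundle to a vector bundle on a variety~$S$, with zero scheme~$Z$.
The closure of the section~$[\sigma] \colon S \setminus Z \to \P_S(\cE)$ is~$\Bl_Z(S)$.
\end{lemma}

\begin{proof}
The surjection~$\cE^\vee \otimes \cM \to \cI_Z$ gives a closed embedding
of the integral scheme~$\Bl_Z(S) = \Proj \bigoplus \cI_Z^n$ into~$\P_S(\cE)$.
Over~$S \setminus Z$ this embedding is~$[\sigma]$.
\end{proof}

Let~$\cL$ be the line bundle of the divisor~$0 \in C$, let~$s$ be its canonical section, and put
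\begin{equation*}
\cP \coloneqq \P_C\big((V_1 \otimes \cL^{-1}) \oplus (\wedge^2V_1 \otimes \cO_C)\big).
\end{equation*}
We write~$[v:\omega]$ for the fiber coordinates on~$\cP$;
that is, $v$ and~$\omega$ are the two components of the tautological embedding of~$\cO_\cP(-1)$.
Locally on~$C$ one may trivialize~$\cL$ and regard~$s$ as a function.
On~$X_1 \times C$ consider the map
\begin{equation*}
(\cO_{X_1}(-1) \boxtimes \cL^{-1}) \oplus (\cW \boxtimes \cO_C) \to \cO_{X_1}(-1) \boxtimes \cO_C,
\qquad
(v,\omega) \mapsto \lambda(\omega) - sv.
\end{equation*}
It is surjective by~\eqref{eq:w}, so its kernel~$\tcW$ is a vector bundle of rank~$3$, and
\begin{equation}
\label{eq:ptw}
\P_{X_1 \times C}(\tcW) =
\{(\ell,[v:\omega]) \in X_1 \times \cP \mid v \in \ell,\ \omega \in \cW_\ell,\ \lambda(\omega) = sv\}.
\end{equation}
Define~$\cX \subset \cP$ to be the image of this variety, with its reduced structure, and denote the projections by
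\begin{equation*}
\P_{X_1 \times C}(\tcW) \xrightarrow{\ \rho\ } \cX \xrightarrow{\ f_\cX\ } C.
\end{equation*}
Thus~$\cX$ is a variety, projective over~$C$.

\begin{lemma}
\label{lem:zeros}
\textup{(i)} The morphism~$\rho$ is an isomorphism over the open set~$\{v \ne 0\}$.

\textup{(ii)} The zero scheme of~$\omega$ on~$\cX$ is~$X_1 \times \{0\}$.

\textup{(iii)} The zero scheme of~$v$ on~$\cX$ is~$X_2 \times C$.
\end{lemma}

\begin{proof}
(i) The inverse morphism is given by~$\ell = [v]$.

(ii) This scheme lies in~$\{v \ne 0\}$, so by~(i) we may compute it on~\eqref{eq:ptw}.
Setting~$\omega = 0$ there leaves the subscheme of~$\P(\cO_{X_1}(-1) \boxtimes \cL^{-1}) = X_1 \times C$
defined by~$sv = 0$, that is, by~$s = 0$.

(iii) The equations of~$Y$ in the variable~$\omega$ and the equation~$\lambda(\omega) = sv$ hold at all points of~$\cX$,
hence on the reduced scheme~$\cX$.
So the zero scheme of~$v$ is a closed subscheme of~$(Y \cap \P(V_2)) \times C$,
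which is the variety~$X_2 \times C$ by Proposition~\ref{prop:planes}(ii).
It contains every point of this variety: given~$U \in X_2$, take any~$\ell \subset U$ in~\eqref{eq:ptw}.
\end{proof}

We can now prove the theorem.

\smallskip
\emph{The diagram.}
Over~$C \setminus \{0\}$ consider the morphisms
\begin{equation*}
\cX \to \cY, \quad [v:\omega] \mapsto [\omega],
\qquad\text{and}\qquad
\cY \to \cX, \quad [\omega] \mapsto [\lambda(\omega) : s\omega].
\end{equation*}
The second takes values in~$\cX$ because~$\omega$ lies in some~$\cW_\ell$ by Proposition~\ref{prop:planes}(i),
and then~$\lambda(\omega) \in \ell$.
They are mutually inverse because~$\lambda(\omega) = sv$ on~$\cX$.
Let~$\Gamma \subset \cX \times_C \cY$ be the closure of their common graph.
The zero scheme of~$\omega$ on~$\cX$ is~$X_1 \times \{0\}$ by Lemma~\ref{lem:zeros}(ii).
On~$\cY$ the coordinate~$\omega$ vanishes nowhere,
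so the zero scheme of~$(\lambda(\omega), s\omega)$ is defined by~$\lambda(\omega) = 0$ and~$s = 0$;
it is~$X_2 \times \{0\}$ by Proposition~\ref{prop:planes}(ii).
Applying Lemma~\ref{lem:graph} to each of the two maps, we obtain isomorphisms over~$C$
\begin{equation*}
\Bl_{X_1}(\cX) \cong \Gamma \cong \Bl_{X_2}(\cY).
\end{equation*}

\emph{Smoothness.}
On~$\{v \ne 0\}$ the morphism~$f_\cX$ is smooth by Lemma~\ref{lem:zeros}(i).
Any other point~$(x,c)$ of~$\cX$ lies in~$X_2 \times C$, which is disjoint from the center of~$\pi_\cX$.
Near such a point~$\cX$ is isomorphic to an open subset of the smooth variety~$\Bl_{X_2}(\cY)$,
and the differential of~$f_\cX$ is surjective because~$\{x\} \times C$ is a section.
So~$f_\cX$ is smooth there as well.

\smallskip
\emph{The central fiber.}
The fiber~$\cX_0$ is smooth, hence reduced.
By~\eqref{eq:ptw} and~\eqref{eq:w}, its points are the~$[v:\omega]$ such that~$v \in \ell$ and~$\omega \in \cC_\ell$ for some~$\ell \in X_1$.
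Since~$\P_{X_1}(\cC) = \tX$, this is the definition~\eqref{eq:x} of~$X$,
and the center~$\{\omega = 0\}$ of~$\pi_\cX$ is its subvariety~$X_1$.
\qed

\section{Proof of Theorem~\ref{thm:main-2}}

By Lemma~\ref{lem:zeros}(i), the closed subvariety~$\P_{X_1 \times C}(\tcW) \subset X_1 \times \cX$
is the closure of the graph of the map~$[v:\omega] \mapsto [v]$.
Lemmas~\ref{lem:graph} and~\ref{lem:zeros}(iii) therefore identify~$\rho$ with the blowup of~$X_2 \times C$.
Its exceptional divisor is the subscheme~$v = 0$ of~\eqref{eq:ptw}, namely~$\P_{X_1}(\cC) \times C = \tX \times C$.
The two projections send a point~$(\ell,U,c)$ of this divisor to~$(\ell,c)$ and~$(U,c)$, which gives~\eqref{eq:diagram-2}.
\qed

\begin{remark}
Both~$\cX$ and~$X_2 \times C$ are smooth over~$C$, so the blowup~$\rho$ commutes with passing to fibers.
The bundle~$\tcW$ restricts to~$\cW$ over~$c \ne 0$ and to~$\cO_{X_1}(-1) \oplus \cC$ over~$0$.
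Hence the isomorphisms
\begin{equation*}
\Bl_{X_2}(Y) \cong \P_{X_1}(\cW)
\qquad\text{and}\qquad
\Bl_{X_2}(X) \cong \P_{X_1}(\cO_{X_1}(-1) \oplus \cC),
\end{equation*}
which are inputs to the proofs in~\cite{K23}, follow from the argument above.
\end{remark}

\begin{thebibliography}{Kuz23}

\bibitem[And11]{And}
D.~Anderson,
\emph{Chern class formulas for $G_2$ Schubert loci},
Trans. Amer. Math. Soc. \textbf{363} (2011); arXiv:0712.2641.

\bibitem[BH14]{BH}
J.~C.~Baez and J.~Huerta,
\emph{$G_2$ and the rolling ball},
Trans. Amer. Math. Soc. \textbf{366} (2014); arXiv:1205.2447.

\bibitem[EH00]{EH}
D.~Eisenbud and J.~Harris,
\emph{The geometry of schemes},
Graduate Texts in Mathematics~197, Springer, 2000.

\bibitem[FM26]{FM}
A.~Frassineti and L.~Manivel,
\emph{Spinorial Fano manifolds},
arXiv:2605.28712.

\bibitem[FH91]{FH}
W.~Fulton and J.~Harris,
\emph{Representation theory. A first course},
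Graduate Texts in Mathematics~129, Springer, 1991.

\bibitem[Kuz23]{K23}
A.~Kuznetsov,
\emph{Explicit deformation of the horospherical variety of type~$\rG_2$},
Sb. Math. \textbf{214} (2023), no.~8, 1111--1120; arXiv:2302.09506.

\bibitem[Pas09]{Pas}
B.~Pasquier,
\emph{On some smooth projective two-orbit varieties with Picard number~$1$},
Math. Ann. \textbf{344} (2009); arXiv:0801.3534.

\bibitem[PP10]{PP}
B.~Pasquier and N.~Perrin,
\emph{Local rigidity of quasi-regular varieties},
Math. Z. \textbf{265} (2010); arXiv:0807.2327.

\end{thebibliography}

\end{document}
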